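\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\setlist{noitemsep,topsep=5pt,parsep=3pt,leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\s}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\ATL}{\s{ATL}}
\newcommand{\AMC}{\s{AMC}}
\newcommand{\SL}{\s{SL}}
\newcommand{\SLr}{\ensuremath{\mathsf{SL}^{\mathrm{reg}}}}
\newcommand{\MSO}{\s{MSO}}
\newcommand{\FO}{\s{FO}}
\newcommand{\LTL}{\s{LTL}}
\newcommand{\CTLs}{\ensuremath{\mathsf{CTL}^*}}
\newcommand{\Agt}{\mathbb{A}\mathrm{gt}}
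\newcommand{\St}{\mathrm{St}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Aut}{\mathbb{A}}
\newcommand{\can}[1]{\langle #1\rangle}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\F}{\mathsf{F}\,}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\Ch}[1]{\ensuremath{(\mathrm{Ch}_{#1})}}
\newcommand{\Se}[1]{\ensuremath{(\mathrm{Se}_{#1})}}
\newcommand{\df}{\textbf}

\begin{document}

\title{Expressive Completeness \\ for Logics of Strategic Ability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which properties expressible by quantification over strategies
can be evaluated by semantic games built from the one step games of
Alternating-Time Temporal Logic. For any finite number of agents, we prove that
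the alternating-time $\mu$-calculus (\AMC) is exactly the fragment of monadic
second-order logic on game trees that is invariant under alternating
bisimulation. It is also exactly the invariant fragment of Strategy Logic with
$\omega$-regular goals. The invariant fragment of ordinary Strategy Logic
consists of the \emph{stable} formulae of \AMC, which do not count in those
parts of a model where choices have no visible effect. We show that stability
is decidable. Thus one can decide whether a given formula of \AMC\ is
expressible in Strategy Logic. All these results hold both over arbitrary and
over finite concurrent game models.
\end{abstract}

\section{Introduction}

\emph{Alternating-Time Temporal Logic} \ATL\ \cite{AHK} describes what
coalitions of agents can enforce in concurrent game models. It has been
extended in two directions. The \emph{alternating-time $\mu$-calculus} \AMC\
\cite{AHK} adds arbitrary fixed points to the one step operator of \ATL.
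\emph{Strategy Logic} \SL\ \cite{CHP,MMPV} instead names strategies by
variables and quantifies over them freely. Neither extension contains the
other. Strategy Logic separates bisimilar models \cite{GHPW}, while on a single
path it reduces to \LTL\ and cannot say that $p$ holds at all even positions
\cite{Wol}.

The \emph{game-theoretic semantics} of Goranko, Kuusisto and R\"onnholm
\cite{GKR} shows that the strategy quantifiers of \ATL\ can be evaluated
without anyone naming a strategy. Eloise and Abelard just repeat a \emph{one
step game}, in which one of them picks actions for a coalition and the other
completes the profile. That paper stresses that strategies occur on two levels,
in the model and in the evaluation game, and it closes by pointing to richer
languages. This suggests two questions. Which statements about strategies in
the model can be evaluated by one step games? And conversely, when can a
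winning strategy in such an evaluation game be described by quantifying over
strategies in the model?

Here we answer both questions. One step games cannot separate models related by
an \emph{alternating bisimulation} \cite{AHKV}, and we prove that this is the
only obstacle. Every invariant sentence of \SL, and indeed of monadic
second-order logic (\MSO) on the game tree, is equivalent to a formula of \AMC.
In particular, such a sentence has a finite model if it has any, although
satisfiability for \SL\ as a whole is as hard as second-order arithmetic
\cite{Psh}.

In the other direction, every formula of \AMC\ can be expressed by strategy
quantifiers once $\omega$-regular goals are allowed. With the usual \LTL\ goals
there are exactly two obstacles. The formula may count along chains of forced
moves, or it may depend on the structure of a submodel whose plays all look
alike to \LTL. We give an algorithm that detects both. So the invariant
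fragment of \SL\ has an effective characterisation.

We list the closest earlier work, and the ideas that we take from it.
\begin{itemize}
\item On transition systems, the bisimulation-invariant fragment of \MSO\ is
the modal $\mu$-calculus \cite{JW}, and that of monadic path logic is \CTLs\
\cite{MR}. Our passage from \MSO\ to \AMC\ follows the automata-theoretic plan
of \cite{JW}.

\item Enqvist, Seifan and Venema \cite{ESV} extend \cite{JW} to many types of
coalgebras, including the game functor and monotone neighbourhood models. In
their theorems the second-order logic, the modalities and the equivalence all
refer to one and the same functor. In our problem the second-order logic sees
the actions, whereas alternating bisimulation and \AMC\ see only what
coalitions can force. We bridge this gap by \emph{universal game forms}, which
take the place of their uniform constructions. The tie-breaking device in these
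forms is familiar from representation theorems for effectivity functions
\cite{Pau}.

\item Strategy Logic is compared with \AMC\ and \MSO\ already in \cite{CHP},
and with quantification over subtrees in \cite{BBMP}. Strategies are used to
simulate set quantifiers in \cite{LM,Psh}, on models designed for that purpose.
Our coding is in the same spirit, but it has to work on every given model.

\item Our decision procedure uses a variant of Henckell's theorem on aperiodic
pointlike sets \cite{Hen}. We prove it by the induction of Place and Zeitoun
\cite{PZ}, in the form with first-order approximants due to Colcombet, van Gool
and Morvan \cite{CGM}. The variant is needed because the operators arising from
trees do not distribute over unions.
\end{itemize}

The main contributions are the characterisation of \AMC\
(Theorem~\ref{thm:main}), the characterisation of the invariant fragment of
\SL\ (Theorem~\ref{thm:SL}), and its decidability (Theorem~\ref{thm:dec}).
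Section~\ref{sec:prel} fixes definitions. Section~\ref{sec:down} translates
invariant sentences into \AMC, and Section~\ref{sec:up} translates stable
formulae back. Section~\ref{sec:settled} analyses stability and completes the
proofs. Four technical proofs are placed in the appendix.

\section{Preliminaries}\label{sec:prel}

Fix a finite non-empty set $\Agt$ of agents and a finite set $\Pi$ of
proposition symbols, and put $\Sigma=\Pow(\Pi)$. We work in ZFC.

\begin{definition}
A \df{game form} over a set $X$ is a pair $G=(D,o)$, where $D=(D_a)_{a\in\Agt}$
is a family of non-empty sets of actions and $o$ maps each \df{profile}
$c\in\prod_aD_a$ to an outcome in $X$. Its \df{size} is the largest of the
cardinals $|X|$ and $|D_a|$. For a joint action $s$ of a coalition
$A\subseteq\Agt$, let $\out_G(s)$ be the set of outcomes of the profiles
extending $s$. The \df{effectivity function} of $G$ is given by
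\[
E_G(A)=\{Y\subseteq X\mid \out_G(s)\subseteq Y\text{ for some joint action $s$ of $A$}\}.
\]
For a map $U:X\to X'$ we write $UG$ for the form $(D,U\circ o)$.
\end{definition}

The members of $E_G(A)$ are non-empty, and $E_G(A)$ grows with $A$. Moreover
$E_G$ is \df{superadditive}: if $Y\in E_G(A)$, $Y'\in E_G(A')$ and
$A\cap A'=\emptyset$, then $Y\cap Y'\in E_G(A\cup A')$.

\begin{definition}
A \df{model} $\M$ consists of a set $\St$ of states, an initial state, a
labelling $v:\St\to\Sigma$, and a game form $G_q$ over $\St$ for each state
$q$. It is \df{finite} if it has finitely many states and actions. The outcomes
of $G_q$ are the \df{successors} of $q$. A \df{trace} from $q$ is the sequence
of labels of an infinite path from $q$.
\end{definition}

These are the concurrent game models of \cite{GKR}, with a distinguished state.

\begin{definition}
A relation $R\subseteq X\times X'$ \df{links} a form $G$ over $X$ to a form
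$G'$ over $X'$ if, for every coalition $A$,
\[
Y\in E_G(A)\Rightarrow R[Y]\in E_{G'}(A)\quad\text{and}\quad
Y'\in E_{G'}(A)\Rightarrow R^{-1}[Y']\in E_G(A).
\]
An \df{alternating bisimulation} between two models is a relation $Z$ such that
$qZq'$ implies that $q,q'$ have the same label and $Z$ links $G_q$ to $G_{q'}$.
Models are \df{bisimilar} if such a relation joins their initial states. A
property of models is \df{invariant} if it does not separate bisimilar models.
\end{definition}

Being a link depends only on the two effectivity functions. Links are closed
under converse, composition and supersets, and the graph of $U$ links $G$ to
$UG$.

Each model gives rise to two trees, which are again models and are bisimilar to
it. The nodes of its \df{unfolding} are the finite paths from the initial
state. The nodes of its \df{game tree} are the finite sequences of profiles
that can be played from the initial state. In both, a node inherits the label
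and the actions of the state reached. In the game tree the profile $c$ leads
from $h$ to the child $hc$.

We use the following logics.
\begin{itemize}
\item \AMC\ is given by
$\varphi::=p\mid X\mid\neg\varphi\mid\varphi\vee\varphi\mid\can{A}\varphi\mid\mu X.\varphi$,
with bound variables occurring positively. Here $\can{A}\varphi$ holds at $q$
if the truth set of $\varphi$ is in $E_{G_q}(A)$. We write $[A]$ for
$\neg\can{A}\neg$.

\item \MSO\ is interpreted in the game tree. It has a predicate for each
$p\in\Pi$, the child relation, and for each agent $a$ the relation that holds
between $hc$ and $hc'$ when $c_a=c'_a$.

\item \SL\ is given by
$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists x\,\varphi\mid(a,x)\varphi\mid\X\varphi\mid\varphi\U\varphi$,
where each variable belongs to one agent, and $x$ belongs to $a$ in $(a,x)$. It
is interpreted in the unfolding. A strategy of $a$ selects an action of $a$ at
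every node, and an assignment gives a strategy to every variable and every
agent. The quantifier changes the strategy of $x$, and the binding $(a,x)$
hands it to $a$. Temporal operators follow the play generated from the current
node by the agents' strategies, and keep the assignment. A \df{sentence} has no
free variables, and each temporal operator in it lies under a binding of every
agent.

\item \SLr\ adds a connective $L(\varphi_1,\dots,\varphi_j)$ for every
$\omega$-regular language $L$ over $\{0,1\}^j$. It says that the truth values
of $\varphi_1,\dots,\varphi_j$ along the current play form a word in $L$.
\end{itemize}
Other conventions for \SL\ are discussed in Remark~\ref{rem:variants}. Note
that \AMC\ translates into \MSO\ in the usual way. We rely on four groups of
known facts.

\begin{enumerate}[label=(F\arabic*)]
\item Formulae of \AMC\ are invariant \cite{AHKV}. Their validity is decidable,
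and each satisfiable formula has a finite model \cite{SF,CKP}. The logic \CTLs\
translates effectively into \AMC, with $\can{\Agt}$ as the diamond \cite{Dam}.

\item Let $Q$ be finite, $r_0\in Q$ and $\Omega:Q\to\mathbb N$. For $r\in Q$
let $\theta_r$ be a positive Boolean combination of literals and formulae
$\can{A}\alpha$, $[A]\alpha$, with each $\alpha$ a positive Boolean combination
of variables $X_{r'}$ ($r'\in Q$). At a position $(q,r)$ Eloise must choose
values $W_{r'}\subseteq\St$ of the variables that make $\theta_r$ true at $q$.
Abelard then moves to some $(q',r')$ with $q'\in W_{r'}$. Eloise wins an
infinite play if the largest priority $\Omega(r)$ seen infinitely often is
even. One can compute a formula of \AMC\ that holds at $q$ iff Eloise wins from
$(q,r_0)$ \cite{FLV}. Parity games are positionally determined \cite{Zie}.

\item The \df{$\varphi$-type} of a state is the set of formulae of the
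Fischer--Ladner closure of $\varphi$ that hold there. Replacing any family of
disjoint subtrees of a tree by trees of the same $\varphi$-types preserves the
truth value of $\varphi$ at the root. Indeed, a play of the evaluation game
\cite{CKP} enters at most one of the subtrees, and it does so at its root with
a formula of the closure.

\item Write $w\equiv_nw'$ if the words $w,w'$ (both finite or both infinite)
satisfy the same first-order (\FO) sentences of quantifier depth $n$. This
relation has finite index and is compatible with finite and infinite
concatenation. Each class of infinite words contains an ultimately periodic
word, and $w^j\equiv_nw^{j+1}$ for $j\ge2^n$. Every \FO-definable set of
infinite words is \LTL-definable. If $V$ is an \FO-definable set of non-empty
finite words with $VV\subseteq V$, then $V^\omega$ is \FO-definable. A
congruence of finite index on $\Sigma^*$ is refined by some $\equiv_n$ iff its
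quotient is aperiodic. The translations are effective. See \cite{PP,DG}.
\end{enumerate}

\section{From strategy quantifiers to one step games}\label{sec:down}

In this section we show that invariant sentences of \MSO\ can be expressed in
\AMC. We first pass to automata with unrestricted transitions, and then show
that only the effectivity functions of those transitions matter.

\subsection{Automata on game trees}

\begin{definition}
An \df{automaton} is a tuple $\Aut=(Q,r_0,\Delta,\Omega)$, where $Q$ is finite,
$r_0\in Q$, $\Omega:Q\to\mathbb N$, and $\Delta(r,\sigma)$ is a class of game
forms over $Q$ for each $r\in Q$ and $\sigma\in\Sigma$. A \df{run} on a game
tree is a map $\rho$ from nodes to $Q$ that sends the root to $r_0$ and
satisfies $\rho G_h\in\Delta(\rho(h),v(h))$ at every node $h$. The automaton
\df{accepts} a model if there is a run on its game tree such that, on every
branch, the largest priority seen infinitely often is even.
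\end{definition}

\begin{lemma}\label{lem:aut}
For each sentence of \MSO\ there is an automaton accepting exactly its models.
The components $Q$, $r_0$ and $\Omega$ can be computed from the sentence.
\end{lemma}

\begin{proof}
The classical closure argument applies. It is given in the appendix.
\end{proof}

\subsection{Universal game forms}

\begin{definition}
Let $\lambda\ge1$ be a cardinal. A form $H=(D,o)$ is \df{$\lambda$-universal}
if the following holds. Whenever $R$ links $H$ to a form $G'$ of size at most
$\lambda$, there is an outcome function $o'$ such that $E_{(D,o')}=E_{G'}$ and
$o(c)\,R\,o'(c)$ for all profiles $c$. For finite $\lambda$ we also require the
sets $D_a$ to be finite.
\end{definition}

Thus a universal form can imitate every form linked to it while keeping its own
actions. Since links compose, $UH$ is $\lambda$-universal whenever $H$ is.

\begin{lemma}\label{lem:univ}
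For every form $G$ of size at most $\lambda$ there is a $\lambda$-universal
form $H$ with $E_H=E_G$.
\end{lemma}

\begin{proof}
Up to renaming, the actions and outcomes of forms of size at most $\lambda$ are
elements of $\lambda$. Let $(G_i,R_i)_{i\in I}$ list all pairs in which $G_i$
is such a form and $R_i$ links $G$ to $G_i$, with $(G_0,R_0)=(G,\mathrm{id})$.
The set $I$ is finite if $\lambda$ is. Fix an abelian group structure on
$\lambda\times\lambda$. An action in $D_a$ consists of a \emph{vote} and a
\emph{tag}. The vote is either an abstention or a pair $(i,\alpha)$, where
$\alpha$ is an action of $a$ in $G_i$. The tag is an element of
$\lambda\times\lambda$.

Let $s$ be a joint action of a coalition $A$. Let $A_i$ be the set of members
of $A$ voting for $i$, and let $s_i$ be their joint action in $G_i$. Put
\[
Y_i(s)=\out_{G_i}(s_i),\qquad Z(s)=\bigcap_{i\in I}R_i^{-1}[Y_i(s)],\qquad
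Z_i(s)=Y_i(s)\cap R_i[Z(s)].
\]
We claim that
\begin{equation}\label{eq:Z}
Z(s)\in E_G(A)\quad\text{and}\quad Z_i(s)\in E_{G_i}(A)\text{ for all }i\in I.
\end{equation}
Let $B$ be the set of all outcomes of $G$, which is the least member of
$E_G(\emptyset)$. We have $Z(s)\subseteq Y_0(s)\subseteq B$ and
$R_i^{-1}[Y_i(s)]\in E_G(A_i)$. The terms with $A_i=\emptyset$ therefore
include $B$. The other terms are finitely many and belong to disjoint
coalitions, so superadditivity gives the first claim. In the same way,
$Z^-=B\cap\bigcap_{j\ne i}R_j^{-1}[Y_j(s)]$ is in $E_G(A\setminus A_i)$. Hence
$Y_i(s)\cap R_i[Z^-]\in E_{G_i}(A)$. This set is included in $Z_i(s)$, because
an element of $Z^-$ that is related to an element of $Y_i(s)$ lies in $Z(s)$.
This proves \eqref{eq:Z}.

Now let $c$ be a profile whose tags sum to $(x,y)$. Let $o_0(c)$ be $x$ if
$x\in Z(c)$, and some element of $Z(c)$ otherwise. For $i\neq0$, the set of
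elements of $Y_i(c)$ to which $o_0(c)$ is $R_i$-related is non-empty. Let
$o_i(c)$ be $y$ if $y$ is in this set, and some element of the set otherwise.
For every $i\in I$ we then have $o_i(c)\in Y_i(c)$ and $o_0(c)\,R_i\,o_i(c)$.

It remains to prove that $H_i=(D,o_i)$ has the effectivity function of $G_i$,
since then $H=H_0$ is as required. A coalition that votes for a joint action
$t$ of $G_i$ forces the outcome of $H_i$ into $\out_{G_i}(t)$. So
$E_{G_i}(A)\subseteq E_{H_i}(A)$. Conversely, let $s$ be a joint action of
$A\ne\Agt$ in $H_i$ and let $y\in Z_i(s)$. Choose $x\in Z(s)$ with $xR_iy$. If
the agents outside $A$ abstain and one of them makes the tags sum to $(x,y)$,
the outcome of $H_i$ is $y$. Thus $\out_{H_i}(s)\supseteq Z_i(s)$, and
$\out_{H_i}(s)\in E_{G_i}(A)$ by \eqref{eq:Z}. For $A=\Agt$ it suffices to note
that each outcome of $H_i$ is an outcome of $G_i$.
\end{proof}

\subsection{Invariant sentences}

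From now on $\mathcal C$ denotes either the class of all models or the class of
finite models. Invariance \df{over} $\mathcal C$ refers only to models in
$\mathcal C$.

\begin{proposition}\label{prop:down}
If a sentence of \MSO\ or \SLr\ is invariant over $\mathcal C$, then it is
equivalent over $\mathcal C$ to a formula of \AMC.
\end{proposition}

\begin{proof}
Consider first a sentence of \SLr. By storing the last profile in the state, we
turn $\M\in\mathcal C$ into a bisimilar model in $\mathcal C$ whose unfolding
is isomorphic to the game tree of $\M$. So the sentence can be evaluated in the
game tree. There a strategy of $a$ is coded by the set of nodes $hc$ such that
$c_a$ is its choice at $h$. These codes, the plays they generate and the
$\omega$-regular connectives are all definable in \MSO. Hence it is enough to
treat \MSO.

Let $\Aut$ be an automaton for the sentence. Let $\lambda$ range over the
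infinite cardinals if $\mathcal C$ is the class of all models, and over the
positive integers otherwise. Define $\mathcal F_\lambda(r,\sigma)$ as the set
of all $E_H$ such that $H=(D,o)$ is a $\lambda$-universal form over $\Pow(Q)$
and
\begin{equation}\label{eq:sel}
\text{there is }(D,f)\in\Delta(r,\sigma)\text{ with }f(c)\in o(c)\text{ for all profiles }c.
\end{equation}
For $Y\subseteq\Pow(Q)$ let $\alpha_Y=\bigvee_{u\in Y}\bigwedge_{r\in u}X_r$.
For an effectivity function $F$ over $\Pow(Q)$ let
\[
\nabla F=\bigwedge_{A\subseteq\Agt}\Big(\bigwedge_{Y\in F(A)}\can{A}\alpha_Y\;\wedge
\bigwedge_{Y\notin F(A)}[A]\,\alpha_{\Pow(Q)\setminus Y}\Big).
\]
Given values $W=(W_r)_{r\in Q}$ of the variables, put
$R_W=\{(u,q)\mid q\in W_r\text{ for all }r\in u\}$. The truth set of $\alpha_Y$
is $R_W[Y]$. So the first group of conjuncts is the first condition on a link.
The second group says that no $Y'\in E_{G_q}(A)$ has $R_W^{-1}[Y']$ included in
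a set outside $F(A)$, which is the second condition. Therefore
\begin{equation}\label{eq:nabla}
\nabla E_H\text{ holds at $q$ under $W$}\quad\text{iff}\quad R_W\text{ links $H$ to }G_q.
\end{equation}
Let $\theta_r$ say that, for some $\sigma$, the current label is $\sigma$ and
$\nabla F$ holds for some $F\in\mathcal F_\lambda(r,\sigma)$. Let
$\varphi_\lambda$ be the formula given by (F2). We show that $\varphi_\lambda$
agrees with $\Aut$ on every $\M\in\mathcal C$ whose forms have size at most
$\lambda$.

Suppose that $\Aut$ accepts $\M$. By Lemma~\ref{lem:univ}, replace each $G_q$
by a $\lambda$-universal form $H_q=(D_q,o_q)$ with the same effectivity
function. The new model is in $\mathcal C$ and bisimilar to $\M$, so there is
an accepting run $\rho$ on its game tree. At a position $(q,r)$ Eloise keeps a
node $h$ of this tree that ends in $q$ and has $\rho(h)=r$. She plays
$W_{r'}=\{o_q(c)\mid\rho(hc)=r'\}$. Let $U(q')=\{r'\mid q'\in W_{r'}\}$. The
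form $UH_q$ is $\lambda$-universal and satisfies \eqref{eq:sel} with
$f(c)=\rho(hc)$. The relation $R_W$ includes the converse of the graph of $U$,
so it links $UH_q$ to $G_q$. By \eqref{eq:nabla} the move is legal. Every reply
of Abelard corresponds to a child of $h$. Hence the play follows a branch of
$\rho$, and Eloise wins.

Suppose conversely that Eloise has a positional winning strategy. At a position
$(q,r)$ reachable under it, let $W$ be her move. There are a
$\lambda$-universal form $H=(D,o)$ and a map $f$ as in \eqref{eq:sel}, with
$\sigma=v(q)$, such that $R_W$ links $H$ to $G_q$. Universality gives $o'$ with
$E_{(D,o')}=E_{G_q}$ and $o'(c)\in W_{f(c)}$ for all $c$. Form a model whose
states are the reachable positions. The state $(q,r)$ has the label $v(q)$, the
actions $D$ and the outcome function $c\mapsto(o'(c),f(c))$. This model is in
$\mathcal C$. The first projection is an alternating bisimulation with $\M$,
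and the second projection gives an accepting run. By invariance, $\Aut$ accepts
$\M$.

Finally, there are only finitely many possible families $\mathcal F_\lambda$.
One of them occurs for arbitrarily large $\lambda$, and its formula agrees with
$\Aut$ on all of $\mathcal C$.
\end{proof}

\begin{corollary}\label{cor:fmp}
From an invariant sentence of \MSO\ or \SLr\ one can compute an equivalent
formula of \AMC. In particular, every satisfiable invariant sentence has a
finite model.
\end{corollary}

\begin{proof}
From $Q$, $r_0$ and $\Omega$ we compute a finite list of formulae containing
all possible $\varphi_\lambda$. As long as two formulae on the list are
inequivalent, find a finite model separating them by (F1). Evaluate the
sentence on its game tree by Rabin's theorem, and discard the formula that is
wrong there. Any formula left at the end is correct.
\end{proof}

Consider semantic games with finitely many control positions, whose rules are
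tests of literals, choices by a player and the one step games of \cite{GKR},
and whose infinite plays are decided by priorities. These are the evaluation
games of systems of fixed point equations over $\can{A}$ and $[A]$, so they
define exactly the properties expressible in \AMC. Our first question is thus
answered: \emph{a sentence of \SL\ can be evaluated by such a game iff it is
invariant}.

\section{From one step games to strategy quantifiers}\label{sec:up}

\subsection{Stability}

\begin{definition}
A \df{marking} $m$ of a model $\M$ assigns a finite or infinite word over
$\Sigma$ to each state. The model $\M[m]$ has, for each state $q$, a new
\df{chain} of states spelling $m(q)$, at which every agent has just one action.
A finite chain leads into $q$, and an infinite one continues for ever. All
transitions of $\M$ into $q$ are redirected to the beginning of its chain, and
so is the initial state if it is $q$. The empty word $\varepsilon$ leaves $q$
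as it is.
\end{definition}

An ultimately periodic chain can be folded into a finite loop without changing
the unfolding. If the values of $m$ lie in a finite set $\mathcal W$, we record
$m$ in the labels by new proposition symbols $p_w$ ($w\in\mathcal W$) and write
$(\M,m)$ for the result.

\begin{lemma}\label{lem:subst}
Given a formula $\varphi$ of \AMC\ and a finite set $\mathcal W$ of finite or
ultimately periodic words, one can compute a formula $\varphi^\circ$ of \AMC\
such that $\M[m]\models\varphi$ iff $(\M,m)\models\varphi^\circ$, for all $\M$
and all markings $m$ with values in $\mathcal W$.
\end{lemma}

\begin{proof}
The chains are simulated by a system of equations. See the appendix.
\end{proof}

\begin{definition}
A state $q$ is \df{$n$-settled} if, for every state $q'$ reachable from $q$
(including $q$), all traces from $q'$ are $\equiv_n$-equivalent. A model is
$n$-settled if its initial state is. A property $P$ is \df{stable} if, for some
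$n\ge1$, the following conditions hold for all models $\M$.
\begin{itemize}[leftmargin=3.5em]
\item[\Ch{n}] If $m,m'$ are markings by finite words with $m(q)\equiv_nm'(q)$
for all $q$, then $\M[m]$ has $P$ iff $\M[m']$ has $P$.
\item[\Se{n}] Suppose that for each $q$, either $m(q)=\varepsilon$, or $q$ is
$n$-settled and $m(q)$ is $\equiv_n$-equivalent to the traces from $q$. Then
$\M$ has $P$ iff $\M[m]$ has $P$.
\end{itemize}
\end{definition}

Each condition implies the corresponding condition for $n+1$.

\begin{proposition}\label{prop:nec}
Every property defined by a sentence of \SL\ is stable.
\end{proposition}

\begin{proof}
\textit{(Sketch)} On a chain there is nothing to choose, and at a settled state
no choice affects a formula of small depth. In both places \SL\ behaves like
\LTL. The two inductions are carried out in the appendix.
\end{proof}

\subsection{Coding sets by strategies}

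Strategy Logic has no equality, so it cannot directly ask whether two strategy
profiles make the same move. The main point of the next proof is that it can
test this well enough at every branching node that is not settled.

\begin{proposition}\label{prop:up}
Every stable formula $\varphi$ of \AMC\ is equivalent to a sentence of \SL.
\end{proposition}

\begin{proof}
Let $n$ witness stability; ``settled'' will mean $n$-settled. Fix a
representative of each $\equiv_n$-class, ultimately periodic for classes of
infinite words, and let $\mathcal W$ be the set of representatives. The letter
$K$ ranges over classes of infinite words, and $\s{tr}_K$ is an \LTL\ formula
defining $K$. Both logics respect unfolding, so we consider a tree $\T$.

\smallskip\noindent\textbf{The skeleton.}
A \emph{junction} is an unsettled node with at least two children. If an
unsettled node has only one child, that child is unsettled too. A subtree that
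never branches is settled. So each unsettled node $h$ leads, through nodes with
one child, to a first junction $\sk(h)$, possibly $h$ itself. For a settled
node $h$, let $\sk(h)$ be the class of its traces. An \emph{entry} is the root
or a child of a junction. Every junction is $\sk(h)$ for exactly one entry $h$.

The \emph{skeleton} $\mathcal S$ is the model whose states are the junctions
and the classes $K$, starting at $\sk(\text{root})$. A junction $j$ keeps its
label and has the form $\sk\,G_j$. A class has the empty label and is its own
only successor. Let $m(K)$ be the representative of $K$. Let $m(j)$ be the
representative of the word spelled from the entry of $j$ down to, but
excluding, $j$.

By \Se{n}, we may replace the maximal settled subtrees of $\T$ by chains
spelling representatives. The result is bisimilar to $\mathcal S[m']$, where
$m'$ is like $m$ but uses the actual words above the junctions. By \Ch{n} and
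Lemma~\ref{lem:subst},
\begin{equation}\label{eq:skel}
\T\models\varphi\quad\text{iff}\quad\mathcal S[m]\models\varphi
\quad\text{iff}\quad(\mathcal S,m)\models\varphi^\circ.
\end{equation}

\smallskip\noindent\textbf{Sets of junctions.}
Write $\bar x$ for a tuple of variables, one for each agent, and $(\bar x)$ for
the corresponding bindings. A value of $\bar x$ selects a child of every node,
and every such selection arises from some value. Let $\E\psi$ abbreviate
$\exists\bar x\,(\bar x)\psi$ with $\bar x$ fresh. Define
\[
\s{diff}(\bar z,\bar z')=\bigvee_K\big((\bar z)\s{tr}_K\wedge\neg(\bar z')\s{tr}_K\big),
\qquad
\s{open}=\E\F\exists\bar z\,\exists\bar z'\,\s{diff}(\bar z,\bar z').
\]
The formula \s{open} holds exactly at the unsettled nodes. Let $\Theta$ consist
of $\E\F\s{diff}(\bar z,\bar z')$ and all the formulae $\E\s{tr}_K$. Put
\[
\s{bit}(\bar x,\bar y)=\s{open}\wedge\exists\bar z\,\exists\bar z'
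\bigvee_{\theta\in\Theta}\big((\bar x)\X\theta\wedge(\bar y)\X\neg\theta\big).
\]
The formulae in $\Theta$ do not depend on the current bindings. So the truth of
$\s{bit}(\bar x,\bar y)$ at $h$ depends only on which children of $h$ are
selected by $\bar x$ and $\bar y$, and it is false if they coincide. In
particular it holds only at junctions.

At every junction some pair of children makes it true. Suppose first that there
is an unsettled child $g$, and let $g'$ be another child. Choose
$\bar z,\bar z'$ so that $\s{diff}(\bar z,\bar z')$ holds somewhere in the
subtree of $g$, while they agree outside that subtree. Then
$\E\F\s{diff}(\bar z,\bar z')$ is true at $g$ and false at $g'$. Suppose next
that all children are settled. Since the junction is unsettled, two children
have traces in different classes, and some $\E\s{tr}_K$ separates them.

Choices at different nodes are independent. Consequently \emph{the truth sets
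of $\s{bit}(\bar x,\bar y)$ are exactly the sets of junctions}. Define
\begin{align*}
\s{jun}&=\exists\bar x\,\exists\bar y\,\s{bit}(\bar x,\bar y),&
\s{next}(\theta)&=\E\big(\neg\s{jun}\U(\s{jun}\wedge\theta)\big),\\
\s{sink}_K&=\neg\s{open}\wedge\E\s{tr}_K,&
\s{all}(\theta)&=\theta\wedge\neg\E\F(\s{jun}\wedge\E\X\neg\theta).
\end{align*}
Let $\theta$ be independent of the current bindings. Then $\s{next}(\theta)$
holds at $h$ iff $h$ is unsettled and $\theta$ holds at $\sk(h)$. At an entry
$h$, the formula $\s{all}(\theta)$ says that $\theta$ holds at all entries in
the subtree of $h$. The images of these entries under $\sk$ are the states
reachable from $\sk(h)$ in $\mathcal S$.

\smallskip\noindent\textbf{The translation.}
A set variable $X$ over $\mathcal S$ is represented by two tuples
$\bar x_X,\bar y_X$, which code its junctions, together with the finite set
$\mathcal K_X$ of its classes. The sets $\mathcal K_X$ are parameters of the
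following translation $\dagger$. It commutes with $\neg$ and $\vee$, and
\begin{align*}
p^\dagger&=\s{next}(p)\qquad(p\in\Pi),\\
X^\dagger&=\s{next}(\s{bit}(\bar x_X,\bar y_X))\vee\textstyle\bigvee_{K\in\mathcal K_X}\s{sink}_K,\\
(\can{A}\psi)^\dagger&=\s{next}\big(\exists(x_a)_{a\in A}\,\forall(x_a)_{a\notin A}\,(\bar x)\X\psi^\dagger\big)
\vee(\neg\s{open}\wedge\psi^\dagger)\qquad(\bar x\text{ fresh}),\\
(\mu X.\psi)^\dagger&=\textstyle\bigwedge_{\mathcal K_X}\forall\bar x_X\,\forall\bar y_X\,
\big(\s{all}(\psi^\dagger\to X^\dagger)\to X^\dagger\big).
\end{align*}
If $w$ represents $K$, let $p_w^\dagger=\s{sink}_K$. If $w$ is finite, let
$p_w^\dagger=\E\chi_w$. Here $\chi_w$ says that \s{jun} eventually holds and
that the labels before its first occurrence form a word equivalent to $w$. By
(F4), $\chi_w$ can be written in \LTL\ over $\Pi$ and \s{jun}.

By induction, $\psi^\dagger$ holds at an entry $h$ iff $\psi$ holds at $\sk(h)$
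in $(\mathcal S,m)$, under the represented values of the variables. The atomic
cases are immediate. The modal case uses that children of junctions are entries
and that each class is its own successor. The last clause is the
Knaster--Tarski definition of the least fixed point in the submodel generated
by $\sk(h)$. By \eqref{eq:skel}, the sentence $(\varphi^\circ)^\dagger$ is
equivalent to $\varphi$.
\end{proof}

Propositions~\ref{prop:down}, \ref{prop:nec} and \ref{prop:up} together answer
our second question.

\begin{theorem}\label{thm:SL}
A property of models is invariant and definable in \SL\ iff it is defined by a
stable formula of \AMC.
\end{theorem}

\begin{corollary}
Fix $d$. Consider the models in which every path from a reachable state meets,
within $d$ steps, a state with two differently labelled successors. Over these
models, every formula of \AMC\ is expressible in \SL.
\end{corollary}

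\begin{proof}
The class is definable in \AMC. Conjoin its definition with the given formula,
and take $n$ large. Models in the class have no reachable $n$-settled states
and no long chains, and a short word is alone in its $\equiv_n$-class. So
whenever \Ch{n} or \Se{n} compares models with different reachable parts, both
are outside the class. The conjunction is therefore stable.
\end{proof}

The next example shows that the second condition in the definition of stability
does not follow from the first.

\begin{example}
Let $\Pi=\{p\}$. For $i\in\mathbb Z_3$, let $\s{res}_i$ say that every path
reaches $p$, and first does so at a distance congruent to $i$ modulo $3$. For
$\{i,j,l\}=\mathbb Z_3$ and a triple $\alpha$ of formulae, put
$\s{two}_i(\alpha)=\can{\Agt}\alpha_j\wedge\can{\Agt}\alpha_l\wedge\can{\emptyset}(\alpha_j\vee\alpha_l)$.
Let $\s{base}=\bigvee_i\s{two}_i(\s{res})$, and let $\theta$ be the least
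solution of
\[
\theta_i=\s{two}_i(\s{res})\vee\big(\neg\s{base}\wedge\s{two}_i(\theta)\big)\qquad(i\in\mathbb Z_3).
\]
By induction on the stages of the fixed point, the $\theta_i$ are mutually
exclusive. Let $P$ say that every reachable state satisfies some $\theta_i$. A
reachable state with only one successor refutes $P$, so \Ch{1} holds trivially.

Now build a binary tree whose nodes carry colours in $\mathbb Z_3$, starting
with a $p$-node. The nodes $2^n$ levels below a $p$-node are called bases. A
base of colour $i$ has two children, of arbitrary colours. Below each of them
the next $p$-nodes form a complete level. The distances from the children to
these levels are at least $2^n$ and have residues $j$ and $l$. Every other node
of colour $i$ has children of colours $j$ and $l$. A node of colour $i$ then
satisfies $\theta_i$, so the tree has $P$. On the traces from a given node, the
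distance to the first $p$ is either constant or always at least $2^n$, and all
later gaps are at least $2^n$. So the tree is $n$-settled. No infinite chain
has $P$, and hence \Se{n} fails for every $n$.
\end{example}

\begin{remark}\label{rem:variants}
Two other conventions for \SL\ give the same invariant fragment. If strategies
observe past actions, sentences are evaluated in the game tree. The proofs of
Propositions~\ref{prop:down} and \ref{prop:nec} apply to that reading as well,
and the sentences of Proposition~\ref{prop:up} keep their meaning because they
are invariant. In \cite{MMPV} the agents share one set of actions, and a
variable may be bound to any agent. Every model is bisimilar to one whose
common action set is the product of all its action sets, where each agent at
each state reads only the corresponding coordinate. There a shared strategy
amounts to a tuple of strategies, one for each agent.
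\end{remark}

\section{Analysing settled models}\label{sec:settled}

Stability quantifies over $n$. The difficulty in deciding it is to bound the
$n$ needed in \Se{n}, since settled models may branch at every node.

\subsection{First-order approximations}

Let $V$ be a finite set, and let $\mathbf M$ be the monoid of monotone maps on
$\Pow(V)$, ordered pointwise, with $(st)(Y)=s(t(Y))$. Multiplication is
monotone in both arguments. Write $s^\infty=s^j$ for the idempotent power of
$s$. Define $s^\sharp(Y)$ as the least set $Z$ with $s^\infty(Y)\subseteq Z$
and $s(Z)\subseteq Z$. Then $s^\sharp\in\mathbf M$, and
\begin{equation}\label{eq:sharp}
s^\infty\le s^\sharp=s\,s^\sharp=s^\sharp s.
\end{equation}
To see this, let $s(Z)\subseteq Z$. Applying $s$ or $s^{j-1}$ shows that $Z$
includes $s^j(Y)$ iff it includes $s^{j+1}(Y)$. This gives
$s^\sharp s=s^\sharp$. For $Z=s^\sharp(Y)$, the set $s(Z)$ is closed under $s$
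and includes $s^{j+1}(Y)$, hence also $s^j(Y)$. So $s(Z)=Z$ by minimality.

\begin{lemma}\label{lem:flow}
Let $\Gamma$ be a finite alphabet and $\delta:\Gamma\to\mathbf M$. Let $S$ be
the least subsemigroup of $\mathbf M$ that includes $\delta[\Gamma]$ and is
closed under $\sharp$. One can construct a map $\beta:\Gamma^*\to\mathbf M$
with \FO-definable fibres such that $\beta(\varepsilon)=1$, $\beta(w)\in S$ for
$w\ne\varepsilon$, and
\begin{equation}\label{eq:flow}
\delta(\gamma)\,\beta(w)\le\beta(\gamma w)\qquad\text{for all }\gamma\in\Gamma,\ w\in\Gamma^*.
\end{equation}
\end{lemma}

\begin{proof}
The proof is by induction on $(|S|,|\Gamma|)$ and is given in the appendix.
\end{proof}

Thus $\beta(w)$ bounds the product of the letters of $w$ from above. The
stronger local inequality \eqref{eq:flow} is what lets us use $\beta$ on trees.

\subsection{Existence of settled models}

\begin{proposition}\label{prop:key}
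From a formula $\theta$ of \AMC\ one can compute $N$ such that, if $\theta$ has
an $N$-settled model, then it has an $n$-settled model for every $n$.
\end{proposition}

\begin{proof}
Let $\Aut$ be an automaton for $\theta$ and put
$V=Q\times\{0,\dots,\max\Omega\}$. For $\sigma\in\Sigma$ and $Y\subseteq V$,
let $\delta(\sigma)(Y)$ be the set of pairs $(r,i)$ for which some form in
$\Delta(r,\sigma)$ satisfies $(r',\max(i,\Omega(r)))\in Y$ for all its outcomes
$r'$. Take $S$ and $\beta$ from Lemma~\ref{lem:flow}.

A \emph{piece} is a game tree cut off at some nodes other than the root, called
\emph{exits}, so that no infinite branch remains. It comes with a labelling by
$Q$ that obeys $\Delta$ at all nodes except the exits. Given a number $i$, the
\emph{record} of a node consists of its automaton state and the maximum of $i$
and the priorities of its proper ancestors. The piece \emph{leads from $(r,i)$
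to $Y$} if its root has state $r$ and the records of all exits are in $Y$. Fix
$n$. A piece is \emph{uniform} if, from each node, all paths to exits spell
$\equiv_n$-equivalent words, not counting the exits. The class of these words
at the root is its \emph{sort}.

\smallskip\noindent\textbf{Step 1.}
\emph{For each $s\in S$ there is a class $t_s$ such that, whenever
$(r,i)\in s(Y)$, some uniform piece of sort $t_s$ leads from $(r,i)$ to $Y$.}

For $s=\delta(\sigma)$ we use pieces of height one. For a product $ss'$, take a
piece of sort $t_s$ leading to $s'(Y)$. At each exit, attach a piece of sort
$t_{s'}$ leading from the record of that exit to $Y$. The result is uniform of
sort $t_st_{s'}$. For $s^\sharp$, choose $j\ge2^n$ with $s^j=s^\infty$, and let
$Z$ be the set of pairs from which some uniform piece of sort $t_s^{\,j}$ leads
to $Y$. The construction for products gives $s^\infty(Y)\subseteq Z$. Since
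$t_s^{\,j+1}=t_s^{\,j}$, it also gives $s(Z)\subseteq Z$. Hence
$s^\sharp(Y)\subseteq Z$.

\smallskip\noindent\textbf{Step 2.}
\emph{The choice of $N$.} Take $d\ge1$ such that $\beta$ is constant on
$\equiv_d$-classes, and write $[w]$ for the $\equiv_d$-class of a finite word.
Let $t,e$ be classes of non-empty words with $e$ idempotent. By (F4), the
languages $e^\omega$ and $te^\omega$ are \FO-definable. For classes $x,g$ and
an infinite word $z$, consider the shortest prefix $y$ of $z$ such that
$x[y]=g$ and the rest of $z$ is in $e^\omega$. If it exists, put
$\mathrm{rest}_{e,x,g}(z)=[y]$. The fibres of these partial functions are
\FO-definable.

Choose $N$ such that every $te^\omega$, and $\sigma L$ for every such fibre $L$
and every letter $\sigma$, is a union of $\equiv_N$-classes. This number does
not depend on $n$, and it is computable from $\delta$. We need not know
$\delta$: we take the maximum over all maps $\Sigma\to\mathbf M$.

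\smallskip\noindent\textbf{Step 3.}
\emph{Cutting a run into pieces.} Suppose that $\theta$ has an $N$-settled
model. Its game tree is $N$-settled and has an accepting run $\rho$. By
Ramsey's theorem one trace from the root lies in some $te^\omega$, and so all
of them do. Cut each branch into \emph{blocks} as follows. The first block is
the shortest prefix in $t$ whose rest is in $e^\omega$. Each further block is
the shortest prefix in $e$ of what remains whose rest is in $e^\omega$.

These cuts do not depend on the branch. Suppose inductively that the cuts down
to a node $h$, with label $\sigma$, are the same for all branches through $h$.
They determine the class $g\in\{t,e\}$ of the block containing $h$, and the
class $x$ of its part up to and including $h$. On a branch with trace
$\sigma z$ from $h$, the part of this block after $h$ has class
$\mathrm{rest}_{e,x,g}(z)$. All traces from $h$ are $\equiv_N$-equivalent. So
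this class is the same for \emph{all} branches through $h$, whichever child
they take. In particular, either all children of $h$ begin a new block, or none
does.

The cuts therefore divide the run into pieces. Consider one of them, with root
state $r$ and blocks in $g$. Compute its records starting from $0$, and let $Y$
be the set of records of its exits. For a node $h$ of the piece, let $y_h$ be a
word spelled from $h$ to an exit. We claim that the record of $h$ lies in
$\beta(y_h)(Y)$, and prove it by well-founded induction from the exits. At an
exit it holds since $\beta(\varepsilon)=1$. Let $h$ be another node, with label
$\sigma$, and write $y_h=\sigma y$. By the preceding paragraph,
$\beta(y_{h'})=\beta(y)$ for all children $h'$. So their records all lie in
$\beta(y)(Y)$. The form $\rho G_h$ then shows that the record of $h$ lies in
$\delta(\sigma)(\beta(y)(Y))$, which is included in $\beta(y_h)(Y)$ by
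\eqref{eq:flow}. At the root we obtain $(r,0)\in\beta(g)(Y)$.

\smallskip\noindent\textbf{Step 4.}
\emph{Rebuilding the tree.} By Steps 1 and 3, each piece has a uniform
substitute of sort $t_{\beta(g)}$ that leads from $(r,0)$ to $Y$. Begin with
the substitute of the first piece. For each of its exits, choose an exit of the
original piece with the same record, and attach the substitute of the piece
rooted there. Continue in the same way for ever.

We obtain a game tree with a run. Along each branch, the sequence of the
largest priorities of the successive pieces equals that of a branch of $\rho$.
So the run is accepting. From any fixed node, every trace consists of a word in
one fixed $\equiv_n$-class followed by infinitely many words in $t_{\beta(e)}$.
So the tree is $n$-settled.
\end{proof}

\subsection{Deciding definability in Strategy Logic}

Let $\varphi$ be a formula of \AMC. We identify a $\varphi$-type with the
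conjunction that describes it. Let $N_\varphi$ be the largest number given by
Proposition~\ref{prop:key} for the formulae
$\theta_{\tau,\tau'}=\can{\Agt}\tau\wedge\can{\Agt}\tau'$, where $\tau,\tau'$
are $\varphi$-types.

\begin{lemma}\label{lem:bound}
If $\varphi$ satisfies \Se{n} for some $n$, then it satisfies \Se{N_\varphi}.
\end{lemma}

\begin{proof}
Let $m$ be a marking as in \Se{N_\varphi}. By unfolding, we may assume that the
model is a tree $\T$. Only the topmost nodes $h$ with $m(h)\ne\varepsilon$
matter. Let $\tau$ be the $\varphi$-type of such a node, and $\tau'$ that of
the chain spelling $m(h)$. Place the subtree of $h$ and the chain under a new
root, at which one agent chooses between them. This is an $N_\varphi$-settled
model of $\theta_{\tau,\tau'}$. By Proposition~\ref{prop:key} there is an
$(n+1)$-settled tree satisfying $\theta_{\tau,\tau'}$. Its root has children of
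types $\tau$ and $\tau'$. Their subtrees $\T_h$ and $\T'_h$ are $n$-settled and
have $\equiv_n$-equivalent traces.

Now transform $\T$, at all the nodes $h$ simultaneously. First put $\T_h$ at
$h$, then a chain spelling one of its traces, then $\T'_h$, and finally the
chain spelling $m(h)$. The first and last steps preserve the truth value of
$\varphi$ by (F3), and the two middle steps do so by \Se{n}.
\end{proof}

\begin{theorem}\label{thm:dec}
It is decidable whether a given formula of \AMC\ is equivalent to a sentence of
\SL. The answer is the same if equivalence is required only over finite models.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:SL} we must decide whether the formula $\varphi$ is stable.
The two conditions can be treated separately, as each persists when $n$ grows.

\smallskip\noindent\textbf{Settled states.}
By Lemma~\ref{lem:bound} it suffices to decide \Se{n} for a given $n$. We may
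restrict to markings whose infinite values are fixed ultimately periodic
representatives of the classes. Indeed, for an arbitrary marking $m$ as in
\Se{n}, the restricted condition reduces $\M$ and $\M[m]$ to the same model. By
(F1) and (F4), a formula $\eta$ of \AMC\ can say that the symbols $p_w$
describe such a marking on the reachable states and that it meets the
hypothesis of \Se{n}. The condition then holds iff
$\eta\to(\varphi\leftrightarrow\varphi^\circ)$ is valid, which is decidable.

\smallskip\noindent\textbf{Chains.}
Let $\Aut$ be an automaton for $\varphi$. The \emph{behaviour} of a finite word
is the set of triples $(r,i,r')$ such that $\Aut$ can enter the chain spelling
it in state $r$ and leave in state $r'$, with largest priority $i$ on the
chain. (For $\varepsilon$ these are the triples $(r,0,r)$.) Having the same
behaviour is a congruence, whose index is at most a computable number $b$. So
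every behaviour is that of a word shorter than $b$. By exchanging fragments of
runs, we see that the truth of $\varphi$ in $\M[m]$ depends only on the
behaviours of the words $m(q)$.

Write $w\sim w'$ if, for every model and every set of its states, marking these
states with $w$ and marking them with $w'$ give the same truth value to
$\varphi$. (All other states are marked with $\varepsilon$.) This is a
congruence, since the letters surrounding $w$ can first be made part of the
model. Words with the same behaviour are $\sim$-equivalent.

Condition \Ch{n} holds iff $\equiv_n$ refines $\sim$. One direction is
immediate. For the other, replace all values of $m$ and $m'$ by words shorter
than $b$ with the same behaviours. Then only finitely many pairs
$(m(q),m'(q))$ occur, and we exchange them one pair at a time. By (F4), some
\Ch{n} therefore holds iff $\Sigma^*/{\sim}$ is aperiodic, that is, iff
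$w^b\sim w^{b+1}$ for all $w$ shorter than $b$. By Lemma~\ref{lem:subst}, each
of these finitely many statements is an equivalence between two computable
formulae of \AMC.

\smallskip\noindent\textbf{Finite models.}
Suppose that $\varphi$ agrees on finite models with a sentence of \SL. By
Proposition~\ref{prop:nec} this sentence satisfies \Ch{n} and \Se{n} for some
$n$. A failure of \Se{n} for $\varphi$ is a failure of validity in \AMC, as
shown above. By (F1) it would have a finite witness, with the chains folded
into loops, which is impossible. In the same way, $w^j\sim w^{j+1}$ for all $w$
and all $j\ge2^n$. Thus $\varphi$ is stable, and it is expressible in \SL\ over
all models.
\end{proof}

Together with Proposition~\ref{prop:down}, the last part shows that
Theorem~\ref{thm:SL} also holds for properties of finite models.

\subsection{Regular goals}

With $\omega$-regular goals both obstacles disappear.

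\begin{theorem}\label{thm:main}
Over all models, and also over finite models, the following are equivalent for
a property $P$.
\begin{enumerate}
\item $P$ is definable in \AMC.
\item $P$ is invariant and definable in \MSO.
\item $P$ is invariant and definable in \SLr.
\end{enumerate}
\end{theorem}

\begin{proof}
Both (2) and (3) imply (1) by Proposition~\ref{prop:down}, and (1) implies (2)
by (F1) and the standard translation. To derive (3) from (1), let $\equiv_n$
denote in this proof equivalence of words in monadic second-order logic at
depth $n$, and read ``settled'' and ``stable'' accordingly. This relation also
has finite index, is compatible with finite and infinite concatenation, and has
ultimately periodic representatives. Its classes are regular. The proof of
Proposition~\ref{prop:up} thus applies, with regular connectives for
$\s{tr}_K$ and $\chi_w$. It remains to show that \emph{every} formula $\varphi$
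of \AMC\ is stable in the new sense.

The words with a given behaviour form a regular language, so \Ch{n} holds for
large $n$. For \Se{n}, repeat the proof of Proposition~\ref{prop:key} with
regular languages in place of \FO-definable ones, and with the homomorphism
extending $\delta$ in place of $\beta$. The operation $\sharp$ is no longer
needed. Step~1 then gives, for each $s$, pieces in which all paths spell one
and the same word. So for suitable $N$, a formula with an $N$-settled model has
a model in which all traces from the root are equal. Such a model is bisimilar
to a chain, and the successors of its root all have the same $\varphi$-type.

Choose $N$ that works for all the formulae $\theta_{\tau,\tau'}$. Then
$\theta_{\tau,\tau'}$ has an $N$-settled model only if $\tau=\tau'$. As in the
proof of Lemma~\ref{lem:bound}, it follows that an $N$-settled state has the
same $\varphi$-type as any chain equivalent to its traces. Now \Se{N} follows
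from (F3).
\end{proof}

\subsection*{Concluding remarks}

For invariant properties, the two levels of strategic reasoning in \cite{GKR}
have the same reach once goals are $\omega$-regular. With \LTL\ goals they
differ only on chains and settled submodels, and the difference can be detected
effectively. Since evaluation games for fixed point logics can be equipped with
ordinal time limits \cite{HKR}, this also indicates the natural scope of the
bounded semantics of \cite{GKR}.

Some questions remain open. We have not determined the complexity of the
problem in Theorem~\ref{thm:dec}. Our description of the invariant fragment of
\SL\ is semantic, and a simple grammar for it would be of interest. Finally,
our results on finite models concern logics evaluated in trees. They do not
cover \SL\ with memoryless strategies, or \MSO\ evaluated in the finite model
itself.

\section*{APPENDIX: DEFERRED PROOFS}

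\subsection*{Proof of Lemma~\ref{lem:aut}}

Write the sentence with set variables only, and include the values of free
variables in the labels. The atomic formulae say that a set is included in
another set or in a predicate, or that two sets are singletons related by one
of the binary relations. Each of these is recognised by an automaton that
guesses the paths to the nodes concerned. Disjunction and existential
quantification are obtained by taking unions of transition classes.

For negation, consider the acceptance game of $\Aut$ on a game tree. At $(h,r)$
Eloise chooses $f$ with $(D,f)\in\Delta(r,v(h))$, where $D$ is the family of
actions at $h$. Abelard chooses a profile $c$, and the play moves to
$(hc,f(c))$. Eloise wins this parity game iff $\Aut$ accepts. We claim that
$\Aut$ rejects iff the nodes can be labelled by relations
$R_h\subseteq Q\times Q$ such that:
\begin{enumerate}[label=\roman*)]
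\item for all $h$, $r$ and every legal move $f$ at $(h,r)$, there is $c$ with
$(r,f(c))\in R_{hc}$;
\item for every branch $h_0h_1\cdots$, each sequence $r_0r_1\cdots$ that starts
in the initial state and has $(r_i,r_{i+1})\in R_{h_{i+1}}$ for all $i$
violates the parity condition.
\end{enumerate}
Such a labelling gives Abelard a winning strategy. Conversely, take a
positional winning strategy for him, defined at all positions. Put $(r,r')$ in
$R_{hc}$ if it answers some legal move $f$ at $(h,r)$ by $c$, and $f(c)=r'$.
This labelling satisfies i) and ii).

Condition ii) is an $\omega$-regular property of the labels along a branch, so
a deterministic parity automaton on words checks it. The automaton for the
negation stores in its state the relation $R_h$ and the state of this word
automaton. Its transition classes enforce i) and the deterministic update. In
every case, the new states and priorities depend only on the old ones and are
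computable from them. \qed

\subsection*{Proof of Lemma~\ref{lem:subst}}

Fold the infinite words of $\mathcal W$ into loops. Let $J$ be the finite set
of all positions in the resulting chains, together with a symbol $*$ for the
marked state itself. Write $\mathrm{first}(w)$ for the first position of $w$,
with $\mathrm{first}(\varepsilon)=*$. Write $j^+$ for the position following
$j\ne*$, which is $*$ at the end of a finite chain. Adding unreachable states,
we may take $\St\times J$ as the set of states of $\M[m]$. A subset of it is a
$J$-tuple of subsets of $\St$.

Translate each formula $\psi$ into a tuple $(\psi_j)_{j\in J}$. Variables
become tuples of variables, and Boolean connectives act componentwise. Let
$p_*=p$, and for $j\ne*$ let $p_j$ be the truth value of $p$ at position $j$.
With $\widehat\psi=\bigvee_{w}(p_w\wedge\psi_{\mathrm{first}(w)})$, put
\[
(\can{A}\psi)_*=\can{A}\widehat\psi,\qquad(\can{A}\psi)_j=\psi_{j^+}\quad(j\ne*).
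\]
A fixed point becomes a simultaneous fixed point, whose components are
expressible in \AMC\ by Beki\'c's principle. By induction, $\psi_j$ holds at
$q$ in $(\M,m)$ iff $\psi$ holds at $(q,j)$. Take
$\varphi^\circ=\widehat\varphi$. \qed

\subsection*{Proof of Proposition~\ref{prop:nec}}

Since sentences are evaluated in unfoldings, we may assume that the model is a
tree $\T$. Let $\psi$ range over the subformulae of the given sentence.

\smallskip\noindent\textbf{Settled states.}
Let $\psi^-$ be the \LTL\ formula obtained by erasing all quantifiers and
bindings from $\psi$. Choose $n$ so that each $\psi^-$ is equivalent to an \FO\
sentence of depth $n$. At an $n$-settled node, $\psi$ then holds under any
assignment iff $\psi^-$ holds of the traces from that node. This follows by
induction on $\psi$. Quantifiers and bindings are idle, because the inductive
hypothesis makes truth independent of the assignment. For temporal operators,
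apply the hypothesis at the nodes of the current play, which are all
$n$-settled.

Now let $m$ be as in \Se{n}. Identify each topmost marked node of $\T$ with the
beginning of its chain in $\T[m]$. Call the nodes with no marked ancestor,
themselves included, \emph{upper} nodes. We claim that $\psi$ has the same
value in both trees at upper nodes and at topmost marked nodes, under any two
assignments that agree on the upper nodes. At marked nodes this was just
proved. At upper nodes we use induction on $\psi$, and only the case
$\psi_1\U\psi_2$ needs comment. The two plays coincide until they reach a
marked node, if they ever do. The value of $\psi_1\U\psi_2$ is determined by
the values of $\psi_1,\psi_2$ before that node and by the value of
$\psi_1\U\psi_2$ at it. This proves \Se{n}.

\smallskip\noindent\textbf{Chains.}
Let $m,m'$ be as in \Ch{n}. There is no choice on chains, so we identify the
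assignments on $\T[m]$ and $\T[m']$. The \emph{anchor} of a node is the first
node of $\T$ at or below it. Its \emph{remainder} is the word spelled from it
down to, but excluding, the anchor. Nodes of the two trees are
\emph{$j$-similar} if they have the same anchor and $\equiv_j$-equivalent
remainders. We claim that if $\psi$ has temporal depth at most $d$ and
$n\ge2d+2$, then $(2d+2)$-similar nodes agree on $\psi$ under every assignment.

Atoms are covered because $\equiv_2$ determines whether a word is empty and
what its first letter is. Boolean connectives, quantifiers and bindings are
immediate. For temporal operators, put $j=2d$ and consider the plays from two
$(j+2)$-similar nodes. They visit the same nodes of $\T$, and the words spelled
on the corresponding stretches of chain are $\equiv_{j+2}$-equivalent. Their
second nodes are therefore $j$-similar, which settles $\mathsf X$.

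For $\mathsf U$, take a position $i$ on either play. There is a $j$-similar
position $i'$ on the other play such that every position before $i'$ is
$j$-similar to one before $i$. If $i$ is a node of $\T$, take the same node. If
$i$ is on a chain, take the answer to $i$ in the Ehrenfeucht--Fra\"iss\'e game
on the corresponding stretches. Earlier positions of that stretch are matched
in a second round of the game, and positions of earlier stretches in a first
round. So a witness for $\psi_1\U\psi_2$ on one play gives a witness on the
other. The two roots are $n$-similar, and \Ch{n} follows for large $n$. \qed

\subsection*{Proof of Lemma~\ref{lem:flow}}

We use induction on $(|S|,|\Gamma|)$, ordered lexicographically, for non-empty
$\Gamma$. Only the properties \eqref{eq:sharp} of $\sharp$ are needed.

\smallskip\noindent\textbf{Case 1}: $\Gamma=\{\gamma\}$.
Let $g=\delta(\gamma)$ and $g^\infty=g^j$. Put $\beta(\gamma^i)=g^i$ for $i<j$,
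and $\beta(\gamma^i)=g^\sharp$ for $i\ge j$. Then \eqref{eq:flow} follows from
\eqref{eq:sharp}.

\smallskip\noindent\textbf{Case 2}: $gS=S=Sg$ for every $g\in\delta[\Gamma]$.
Multiplication by $g^\infty$ on either side is an idempotent permutation of
$S$. So $S$ has an identity $e$, and $g^\sharp\ge g^\infty=e$ for every
$g\in\delta[\Gamma]$. Let $z$ be the idempotent power of the product of all
these $g^\sharp$, taken in any order. Replacing the other factors by $e$ shows
that $z\ge g^\sharp$. Hence $z=zz\ge g^\sharp z\ge ez=z$. It follows that
$gz=gg^\sharp z=g^\sharp z=z$ and $z=gz\ge ge=g$. Put $\beta(w)=z$ for all
$w\ne\varepsilon$.

\smallskip\noindent\textbf{Case 3}: $|\Gamma|\ge2$, and $g=\delta(\gamma)$
satisfies $gS\ne S$ for some letter $\gamma$.
Let $B=\Gamma\setminus\{\gamma\}$. Case~1 gives a map $\beta_\gamma$ on
$\gamma^*$, and the inductive hypothesis gives a map $\beta_B$ on $B^*$. Define
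\[
\alpha(\gamma^iu)=\beta_\gamma(\gamma^i)\,\beta_B(u)\qquad(u\in B^*).
\]
Then $\delta(c)\alpha(w)\le\alpha(cw)$ for every letter $c$ with
$cw\in\gamma^*B^*$. Moreover $\alpha$ maps $\gamma^+B^+$ into $gS$, since
$g^\sharp=gg^\sharp$. The set $gS$ is a subsemigroup, and it is closed under
$\sharp$ because $s^\sharp=ss^\sharp$. It is smaller than $S$. So the inductive
hypothesis gives a map $\beta'$ for the alphabet $gS$ with its inclusion into
$\mathbf M$.

Cut a non-empty word $w$ wherever a letter of $B$ is followed by $\gamma$. This
gives $w=u_0\cdots u_l$, with all blocks in $\gamma^*B^*$ and with
$u_1,\dots,u_{l-1}\in\gamma^+B^+$. Put $\beta(w)=\alpha(u_0)$ if $l=0$, and
otherwise
\[
\beta(w)=\alpha(u_0)\cdot\beta'\big(\alpha(u_1),\dots,\alpha(u_{l-1})\big)\cdot\alpha(u_l).
\]
Consider the word $cw$. If $c$ joins the block $u_0$, then \eqref{eq:flow}
follows from the inequality for $\alpha$. Otherwise $c$ forms a new block, and
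$\delta(c)\le\alpha(c)$. For $l=0$ we have $\beta(cw)=\alpha(c)\beta(w)$. For
$l\ge1$ the block $u_0$ becomes an inner block, and the inequality for $\beta'$
gives
\[
\beta(cw)=\alpha(c)\,\beta'\big(\alpha(u_0),\dots,\alpha(u_{l-1})\big)\,\alpha(u_l)\ge\delta(c)\,\beta(w).
\]
For $w=\varepsilon$, \eqref{eq:flow} is just $\delta(c)\le\alpha(c)$. The cuts
are \FO-definable, and so is the value of $\alpha$ on a block, by
relativisation. The value of $\beta'$ is defined by restricting quantifiers to
the first positions of the inner blocks. Hence the fibres of $\beta$ are
\FO-definable.

\smallskip\noindent\textbf{Case 4}: $|\Gamma|\ge2$, and $g=\delta(\gamma)$
satisfies $Sg\ne S$ for some letter $\gamma$.
Proceed as in Case~3, but cut wherever $\gamma$ is followed by a letter of $B$,
and put $\alpha(u\gamma^i)=\beta_B(u)\beta_\gamma(\gamma^i)$. Again
$\delta(c)\alpha(w)\le\alpha(cw)$ whenever $cw\in B^*\gamma^*$. The inner
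blocks lie in $B^+\gamma^+$, and their values lie in $Sg$ because
$g^\sharp=g^\sharp g$. The subsemigroup $Sg$ is smaller than $S$, and it is
closed under $\sharp$ because $s^\sharp=s^\sharp s$. The definition of $\beta$
and its verification are unchanged. \qed

\end{document}
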